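# The Cost of Eliminating State in Sequential Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequential sampler writes $n$ tokens from an alphabet of size $A$, one at a time, and carries one of $K$ private states between steps. Arnon, Bogdanov, Lou, Malavolta, Rosen and Taschin showed that the state can be removed, at KL error $\delta$, using $O(AKn^3/\delta)$ invocations of the sampler per token. We show that (1) $\widetilde O(AK(n^2+n/\delta))$ invocations suffice, with a corresponding bound on circuit size; (2) this is optimal up to logarithmic factors for black-box simulation, for all $n\ge3$, $K\geq4$ and small $\delta$, once $K$ is capped at $A^{n-2}$; (3) in expectation, the dependence on $1/\delta$ can be made polylogarithmic. We also answer a question from the same paper by separating general from insertional samplers over the binary alphabet, assuming only one-way functions.

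## 1 Introduction

An autoregressive model remembers only what it has written. A general program can also remember things it has not revealed. How much computation does it take to make up for the loss of that memory?

Arnon et al. [ABL+26] formalize this question through *sequential samplers*. At step $j$, a randomized circuit $C_j$ reads the tokens written so far and a $k$-bit state. It returns an $\ell$-bit token and a new state. Write $A=2^\ell$ and $K=2^k$. Their state-elimination theorem turns circuits of size $B$ into a stateless sampler with KL error $\delta$ and circuits of size

$$O\!\left(\frac{AKn^3}{\delta}\Big[B+\log^3\frac{nAK}{\delta}\Big]\right).$$

They prove that the factor $K$ is needed to estimate a state distribution from independent samples, and note that this is not a lower bound on the simulation itself.

In this work we determine the black-box cost of state elimination jointly in all four parameters, up to logarithmic factors.

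### 1.1 Our Results

**A faster simulation.** Put $\mathsf L=\log(2n\ell/\delta)$.

**Theorem 1.1** (Theorem 3.1, informal). *State can be eliminated at KL error $\delta$ with $T=O\big(AK(n^2\mathsf L^3+n\mathsf L^2/\delta)\big)$ calls per token, by circuits of size $\widetilde O(TB)$. In expectation, $O(AKn^2\mathsf L^3)$ calls per token suffice.*

For $\delta\le1/n$ this saves a factor of $n^2$, up to logarithms. When $A$ and $K$ are polynomial in $n$, it also gives *exponentially small* error with polynomially many expected calls.

The simulator first studies a noisy copy of the sampler, which at each step restarts from a uniform token and state with probability $1/(2n)$. For this copy, $\widetilde O(AKn)$ samples per step give estimates from which one can propose hidden paths, each at cost $\widetilde O(AKn)$. About $1/\delta$ proposals suffice to cancel most of the noise. Only logarithmically many of them need a more expensive correction, which removes the estimation bias.

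**Optimality.** Let $T^*$ be the least worst-case number of calls per token achieved by any black-box simulator.

**Theorem 1.2** (Theorems 4.1 and 4.6). *Let $n\ge3$, $k\ge2$, $\ell\ge1$ and $0<\delta\le1/2000$. Put $\Phi=\min\{AK,A^{n-1}\}\cdot(n^2+n/\delta)$. Then*

$$\Omega(\Phi/\log^2\Phi)\le T^*\le O(\Phi\log^3\Phi).$$

The lower bound lets the simulator choose the prefix, state and coins of every call. When $n$ exceeds a constant multiple of $\log(AK/\delta)$, it also holds for oracle circuits designed with full knowledge of the sampler. We do not close the logarithmic gap, and we do not prove an unrelativized circuit lower bound.

**Insertional samplers.** An insertional sampler may place each new token at any position. Arnon et al. separate such samplers from general ones using subexponentially secure one-way functions and tokens of $\Theta(n)$ bits. They ask whether such long tokens are needed.

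**Theorem 1.3** (Theorem 5.1, informal). *If one-way functions exist, some efficiently samplable distribution on bit strings is at statistical distance $1-o(1)$ from every polynomial-size stateless insertional sampler.*

Their separation, under its stronger assumption, gives a larger KL bound against larger circuits.

### 1.2 Further Related Work

Our forward pass is the filter of [ABL+26] with a larger pseudocount. Backward sampling after a particle filter is due to Godsill, Doucet and West [GDW04]. Douc et al. [DGMO11] implement it by rejection, and Dau and Chopin [DC23] show that this can have a heavy-tailed running time. Correcting by an unbiased estimate of a weight is the pseudo-marginal idea [AR09]. Uniform restarts resemble the fixed-share rule [HW98].

Lee, Doucet and Łatuszyński [LDL14] sample hidden paths exactly in $O(n^2)$ expected time under regularity assumptions. Golowich et al. [GCR+26] obtain polylogarithmic dependence on accuracy by placing a particle filter inside a rejection loop, assuming bounded coverage and a multiplicative approximation of the value function. Blanchet, Jin and Liu [BJL26] propose paths in a layered graph from pilot estimates and then correct them. Our samplers are arbitrary, so such hypotheses are unavailable. The main new step is Lemma 3.3, which shows that restarts control the estimation error and the rejection time together.

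The lower bounds use paired perturbations [Pan08], the averaging argument from bandit lower bounds [ACFS02], and salting [CDGS18].

## 2 Preliminaries

We write $\mathrm{TV}$ for total variation distance. KL divergence is measured in nats, which changes $\delta$ only by a constant factor.

### 2.1 Basic Information Theory

We use the chain rule, convexity, data processing, and Pinsker's inequality $\mathrm{KL}\ge2\,\mathrm{TV}^2$.

**Fact 2.1.** *If $p,q$ are distributions and $q(a)\ge\gamma>0$ for all $a$, then*

$$\sum_a p(a)\max\Big\{0,\ln\frac{p(a)}{q(a)}\Big\}\le\Big(1+\ln\frac1\gamma\Big)\mathrm{TV}(p,q).$$

*Proof.* For $u\ge v$ we have $v\ln(u/v)\le u-v$, so $u\ln(u/v)\le(u-v)(1+\ln(u/v))$. Sum over the $a$ with $p(a)\ge q(a)$. ∎

### 2.2 Smoothed Counts

**Lemma 2.2.** *Let $N\sim\mathrm{Bin}(m,a)$, $c>0$ and $y=c+ma$. For every integer $r$ with $|r|\le c/2$,*

$$\mathbb E\big[((c+N)/y)^r\big]\le\exp(2r^2/y).$$

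*Proof.* We have $\mathbb E[Nf(N)]=ma\,\mathbb Ef(N^-+1)$, where $N^-\sim\mathrm{Bin}(m-1,a)$. So for $u>0$ and nondecreasing $f$,

$$\mathbb E[(u+N)f(N)]\le(u+ma)\,\mathbb Ef(N+1).$$

The inequality is reversed for nonincreasing $f$. For $r\ge1$ this gives

$$\mathbb E(u+N)^r\le(u+ma)\,\mathbb E(u+1+N)^{r-1},\qquad \mathbb E(u+1+N)^{-r}\le\frac{\mathbb E(u+N)^{-(r-1)}}{u+ma}.$$

Iterating, $\mathbb E(c+N)^r\le(y+r)^r$ and $\mathbb E(c+N)^{-r}\le(y-r)^{-r}$. Finally, $1+t\le(1-t)^{-1}\le e^{2t}$ for $0\le t\le1/2$. ∎

### 2.3 Sequential Samplers and Black-Box Simulation

Let $\mathcal X=\{0,1\}^\ell$ and $\mathcal S=\{0,1\}^k$, and fix an initial state $s_0$. A *sequential sampler* $C$ draws $(x_j,s_j)\leftarrow C_j(x_{<j},s_{j-1})$ for $j=1,\dots,n$, with fresh coins at each step. We write $C(1^n)$ for the law of $(x_1,\dots,x_n)$.

A *call* specifies an index $j$, a prefix, a state and coins, and returns the output of $C_j$ on them.

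**Definition 2.3.** A *black-box simulator with $T$ calls and error $\delta$* consists of randomized algorithms $D_1,\dots,D_n$. Each $D_i$ receives only $x_{<i}$, uses fresh randomness, makes at most $T$ calls, and outputs a token. We require $\mathrm{KL}(C(1^n)\,\|\,D^C(1^n))\le\delta$ for every $C$. A simulator *with advice* also receives a string of fixed length that depends arbitrarily on $C$.

We use two standard circuit constructions.

- A multitape Turing machine running in time $t$ can be simulated by circuits of size $O(t\log t)$ [PF79]. In particular, sorting and merging lists take nearly linear size.
- There is a universal circuit of size $O(b\log b)$ for circuits with $b$ gates, inputs and outputs in total [Val76].

## 3 Stateful Sequential Sampling

**Theorem 3.1** (State elimination). *Let $n\ge2$, $\ell\ge1$, $k\ge0$ and $0<\delta\le1$. There is a black-box simulator with error $\delta$ and*

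$$T=O\!\left(AK\Big(n^2\mathsf L^3+\frac{n\mathsf L^2}{\delta}\Big)\right)$$

*calls. On a prefix drawn from $C$, it makes $O(AKn^2\mathsf L^3)$ calls in expectation. If each $C_j$ has size at most $B$, there is a stateless sampler with error $\delta$ whose circuits have size*

$$O\big(T\,[B\log(2B)+\operatorname{polylog}(nAK/\delta)]\big).$$

We first replace $C$ by a nearby process $Q$. We then sample the hidden path of $Q$ almost exactly, given the visible prefix.

### 3.1 Sequential Samplers with Restarts

Let $\eta$ be the largest power of two that is at most $\delta/4$. Put $\rho=1/(2n)$ and $\tau=\rho/(AK)$.

The *restarted step* $\bar C_j$ returns a token, a state and a flag. With probability $\rho$ it returns a uniform token–state pair with flag $1$. Otherwise it runs $C_j$ and attaches flag $0$.

Fix $i<n$. For a prefix $x\in\mathcal X^i$, let $G_j(s;s',b)$ be the probability that $\bar C_j(x_{<j},s)$ returns $(x_j,s',b)$. In particular, $G_j(s;s',1)=\tau$. A *path* is a sequence $\sigma=(s_j,b_j)_{j=1}^i$. The restarted sampler has law

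$$\bar P(x,\sigma)=\prod_{j=1}^iG_j(s_{j-1};s_j,b_j).$$

Let $P$ be the law of $C$, with all flags zero. Define $Q=(1-\eta)P+\eta\bar P$. Thus $Q$ tosses one hidden coin at the start to decide whether restarts are enabled. We have

$$Q(x,\sigma)=2\theta(\sigma)\bar P(x,\sigma),\qquad \theta(\sigma)=\frac{\eta+(1-\eta)(1-\rho)^{-i}\,\mathbf 1[b_1=\dots=b_i=0]}{2}.\tag{1}$$

Since $(1-\rho)^i\ge1/2$, we have $\eta/2\le\theta\le1$. In particular $Q\le2\bar P$. Also $P\le2Q$.

### 3.2 Sampling a Hidden Path

For an integer $L\ge2$, set

$$c=64L^2,\quad m=(2n-1)cAK,\quad J=16L,\quad W=4J/\eta,\quad T_0=18LW/\tau .$$

On input $x$, the algorithm $\mathsf{Path}$ runs step 1 once. It then repeats steps 2–4 with fresh randomness until a path is accepted.

1. **Filter.** Let $\hat\pi_0$ be the point mass on $s_0$. For $j=1,\dots,i$, run a *batch at level $j$*: independently $m$ times, draw $s\sim\hat\pi_{j-1}$ and call $C_j(x_{<j},s)$. Let $N_j(s')$ count the answers equal to $(x_j,s')$. Put
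$$\hat p_j(s')=\frac\tau c\big(c+N_j(s')\big),\qquad z_j=\sum_{s'}\hat p_j(s'),\qquad\hat\pi_j=\hat p_j/z_j.$$
2. **Propose.** Draw $s_i\sim\hat\pi_i$. For $j=i,\dots,1$, repeat the following *trial*: draw $s\sim\hat\pi_{j-1}$ and run $\bar C_j(x_{<j},s)$. When the answer has the form $(x_j,s_j,b)$, set $(s_{j-1},b_j)=(s,b)$ and move to the next level down.
3. **Thin.** Keep the proposed path $\sigma$ with probability $\theta(\sigma)$.
4. **Correct.** If $\sigma$ was kept, run a fresh batch at every level, using the same distributions $\hat\pi_{j-1}$, to obtain $\hat p'_j$. Accept with probability $\min\{1,\Lambda/4\}$, where
$$\Lambda=\prod_{j=1}^i\frac{\hat p'_j(s_j)}{\hat p_j(s_j)}.$$

The algorithm is allowed $W$ proposals, $T_0$ trials in total, and $J$ corrections. If it would exceed one of these limits, it returns a fixed path. It therefore makes at most $(J+1)nm+T_0$ calls.

**Proposition 3.2.** $\ \mathbb E_{x\sim Q}\,\mathrm{TV}\big(\mathsf{Path}(x),\,Q(\cdot\mid x)\big)\le84\,W\,2^{-L/2}$.

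### 3.3 Analysis of the Path Sampler

Let $\omega$ denote the counts from step 1, and $\omega'$ the counts from one correction. Define

$$p_j(s')=\sum_{s,b}\hat\pi_{j-1}(s)\,G_j(s;s',b)\ \ge\ \tau.$$

This is the success probability of a trial whose target state is $s'$. Since $m\tau/c=1-\rho$, it is also the mean of both $\hat p_j(s')$ and $\hat p'_j(s')$, given the counts at earlier levels. For a path $\sigma$, put

$$U=\prod_j\frac{\hat p_j(s_j)}{p_j(s_j)},\qquad U'=\prod_j\frac{\hat p'_j(s_j)}{p_j(s_j)},\qquad h_j=\frac{\tau}{p_j(s_j)},\qquad H=\sum_jh_j.$$

Then $\Lambda=U'/U$. Writing $Z=\prod_jz_j$, step 2 proposes $\sigma$ with probability

$$q(\sigma)=\hat\pi_i(s_i)\prod_j\frac{\hat\pi_{j-1}(s_{j-1})\,G_j(s_{j-1};s_j,b_j)}{p_j(s_j)}=\frac{\bar P(x,\sigma)\,U}{Z}.\tag{2}$$

We use two laws on $(x,\sigma,\omega,\omega')$.

- Under $\mathbb P$, draw $(x,\sigma)\sim\bar P$. Then generate $\omega,\omega'$ from $x$, independently of $\sigma$.
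- Let $\mathbb Q$ have density $U$ with respect to $\mathbb P$. This is a probability law, because each factor of $U$ has conditional mean one.

By (2), the $\mathbb Q$-marginal of $(x,\omega)$ is $Z\cdot\Pr[\omega\mid x]$. Given $(x,\omega)$, the $\mathbb Q$-law of $(\sigma,\omega')$ is that of a proposal together with independent fresh batches. Call this conditional law $\nu$.

The quantity $H$ bounds the fluctuations of $U$, and $H/\tau$ is the expected number of trials given the path. We control $H$ by observing that $h_j$ is the probability that the backward pass chooses a restart at level $j$.

**Lemma 3.3** (Weights are concentrated). *We have $\mathbb E_{\mathbb P}\,e^{H/8}\le2$. For every integer $r$ with $|r|\le L$, both $\mathbb E_{\mathbb P}U^r$ and $\mathbb E_{\mathbb P}(U')^r$ are at most $\sqrt2$.*

*Proof.* Under $\mathbb P$, condition on $(x,\sigma)$ and on all counts below level $j$. This fixes $h_j$. The count $N_j(s_j)$ is then binomial, and $c+N_j(s_j)$ has mean $c/h_j$. The same holds for the fresh count. Applying Lemma 2.2 level by level gives, for integers $|r|\le c/2$,

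$$\mathbb E_{\mathbb P}\big[U^re^{-2r^2H/c}\big]\le1,\qquad\mathbb E_{\mathbb P}\big[(U')^re^{-2r^2H/c}\big]\le1.\tag{3}$$

Let $R=\sum_jb_j$. In step 2, given $s_j$ and everything generated before it, $b_j=1$ with probability $h_j$. So the conditional mean of $2^{-b_j}$ is $1-h_j/2\le e^{-h_j/2}$. Multiplying over $j=i,\dots,1$ gives

$$\mathbb E_{\mathbb P}\big[U2^{-R}e^{H/2}\big]=\mathbb E_{\mathbb Q}\big[2^{-R}e^{H/2}\big]\le1.\tag{4}$$

Under $\mathbb P$ we have $R\sim\mathrm{Bin}(i,\rho)$, so $\mathbb E_{\mathbb P}2^R\le e^{1/2}$. Now write

$$e^{H/8}=\big(U2^{-R}e^{H/2}\big)^{1/3}\,\big(U^{-1}e^{-H/8}\big)^{1/3}\,\big(2^R\big)^{1/3}.$$

Apply Hölder's inequality, using (4) for the first factor and (3) with $r=-1$ for the second. This gives $\mathbb E_{\mathbb P}e^{H/8}\le e^{1/6}\le2$.

For $|r|\le L$ we have $8r^2/c\le1/8$. By Cauchy–Schwarz and (3) with exponent $2r$,

$$\mathbb E_{\mathbb P}U^r\le\big(\mathbb E_{\mathbb P}[U^{2r}e^{-H/8}]\big)^{1/2}\big(\mathbb E_{\mathbb P}e^{H/8}\big)^{1/2}\le\sqrt2.$$

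The same argument applies to $U'$. ∎

*Proof of Proposition 3.2.* Call an outcome *good* if $U,U'\in[1/2,2]$ and $H\le8L$, and *bad* otherwise. Good outcomes have $\Lambda\in[1/4,4]$. Lemma 3.3 and Markov's inequality give

$$\mathbb P(\mathrm{bad})\le4\sqrt2\cdot2^{-L}+2e^{-L}\le8\cdot2^{-L}.$$

Define $\Delta(x,\omega)=\mathbb E_\nu[(1+\Lambda)\mathbf 1_{\rm bad}]$. By Cauchy–Schwarz,

$$\mathbb E_{\mathbb Q}\Delta=\mathbb E_{\mathbb P}[(U+U')\mathbf 1_{\rm bad}]\le7\cdot2^{-L/2}.\tag{5}$$

In the first two steps below, fix $(x,\omega)$ with $\Delta\le1/2$.

1. *Ignore the limits.* One iteration accepts $\sigma$ with probability
$$\alpha(\sigma)=\theta(\sigma)\,\mathbb E_\nu[\min\{1,\Lambda/4\}\mathbf 1_\sigma].$$
Given $(x,\omega,\sigma)$, the fresh batches are independent, so $U'$ has mean one. Dropping the minimum and using (1) and (2) gives
$$\alpha(\sigma)\le\alpha^*(\sigma):=\frac{\theta(\sigma)q(\sigma)}{4U}=\frac{Q(x,\sigma)}{8Z}.$$
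Moreover, $\|\alpha^*-\alpha\|_1\le\Delta/4$ and $\|\alpha\|_1\ge(\eta/2)(1-\Delta)/16\ge\eta/64$. Hence
$$\|\alpha\|_1\ge(1-16\Delta/\eta)\,\|\alpha^*\|_1.\tag{6}$$
The first accepted path has law $\alpha/\|\alpha\|_1$. By (6) and $\alpha\le\alpha^*$, this is within $16\Delta/\eta$ of $\alpha^*/\|\alpha^*\|_1=Q(\cdot\mid x)$.

2. *Restore the limits.* For the analysis, attach fresh batches to every proposal in an infinite independent sequence. The algorithm returns the first accepted path unless one of four events occurs.

   - One of the first $W$ proposals is bad. This has probability at most $W\Delta$.
   - Fewer than $J$ of them are kept. The mean number kept is at least $2J$, so by Chernoff's bound this has probability at most $e^{-J/4}$.
   - The first $J$ kept proposals are all good and all rejected. This has probability at most $(15/16)^J\le e^{-L}$.
   - The first $W$ proposals are good but use more than $T_0$ trials. Given the paths, the trial counts are independent geometric variables. A count $Y$ with success probability $p_j(s_j)$ satisfies $\mathbb E(1-\tau/2)^{-Y}=(1-h_j/2)^{-1}\le e^{h_j}$. So this event has probability at most $e^{8LW-\tau T_0/2}=e^{-LW}$.

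   Since $16/\eta\le W$, the error given $(x,\omega)$ is at most $2W\Delta+3e^{-L}$. This bound holds trivially when $\Delta>1/2$.

3. *Average over the prefix.* Let $f(x,\omega)\in[0,1]$. We have $Q\le2\bar P$, and $U\ge1/2$ on good outcomes. Therefore
$$\mathbb E_{x\sim Q}\mathbb E_\omega f\le2\,\mathbb E_{\mathbb P}f\le2\,\mathbb P(\mathrm{bad})+4\,\mathbb E_{\mathbb Q}f.\tag{7}$$
Take $f$ to be the conditional error. By (5), the total error is at most
$$16\cdot2^{-L}+56W2^{-L/2}+12e^{-L}\le84W2^{-L/2}.\qquad∎$$

### 3.4 From Hidden Paths to Tokens

*Proof of Theorem 3.1.* Let $\epsilon$ be the largest power of two that is at most $(\delta/(32n\ell))^2$. Choose $L=O(\mathsf L)$ so that $84W2^{-L/2}\le\epsilon/2$.

On input $x\in\mathcal X^i$, the algorithm $D_{i+1}$ outputs a uniform token with probability $\epsilon$. Otherwise it draws $\sigma\leftarrow\mathsf{Path}(x)$, where the path is empty if $i=0$. It then outputs the token of $\bar C_{i+1}(x,s_i)$ with probability $\eta/(2\theta(\sigma))$, and the token of $C_{i+1}(x,s_i)$ otherwise. The number of calls is at most $(J+1)nm+T_0+1$, which is the claimed $T$.

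**Error.** By (1), $\eta/(2\theta(\sigma))$ is the probability under $Q$ that restarts are enabled, given $(x,\sigma)$. So an exact path would yield the exact next-token law $Q_{i+1}(\cdot\mid x)$. By Proposition 3.2,

$$\mathbb E_{x\sim Q}\,\mathrm{TV}\big(Q_{i+1}(\cdot\mid x),D_{i+1}(\cdot\mid x)\big)\le2\epsilon,$$

with $\epsilon/2$ to spare for rounding. Every token has probability at least $\epsilon/A$ under $D_{i+1}$. Using $Q\ge(1-\eta)P$ and Fact 2.1,

$$\begin{aligned}\mathrm{KL}(C(1^n)\|D(1^n))&=\mathbb E_{x\sim P}\ln\frac{P(x)}{Q(x)}+\sum_{i=1}^n\mathbb E_{x\sim P}\ln\frac{Q_i(x_i\mid x_{<i})}{D_i(x_i\mid x_{<i})}\\&\le2\eta+4n\epsilon\big(1+\ln(A/\epsilon)\big)\\&\le\delta/2+12n\ell\sqrt\epsilon\ \le\ \delta.\end{aligned}$$

**Expected number of calls.** The batches always cost $O(AKn^2L^3)$ calls, so only the trials need to be counted.

Suppose $\Delta\le\eta/32$. By (6), an iteration accepts with probability at least $Q(x)/(16Z)$. By Wald's identity, the expected number of trials is at most $16Z\,\mathbb E_\nu H/(\tau Q(x))$. Averaging over $x\sim Q$ and $\omega$ gives at most

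$$16\,\mathbb E_{\mathbb Q}H/\tau=16\,\mathbb E_{\mathbb P}[UH]/\tau=O(1/\tau),$$

by Cauchy–Schwarz and Lemma 3.3.

By (5) and (7), the event $\Delta>\eta/32$ has probability $O(2^{-L/2}/\eta)$. It costs at most $T_0$ trials, so it contributes $O(L\epsilon/(\eta\tau))=O(1/\tau)$. Since $P\le2Q$, the expected number of trials on a prefix from $C$ is $O(1/\tau)=O(AKn)$.

**Boolean circuit size.** The circuit generates all $W$ proposals together, level by level, and corrects the first $J$ that are kept. Outside the four events above, it returns the same path as $\mathsf{Path}$. Below, polylogarithmic factors are in $nAK/\delta$.

Each $\hat\pi_j$ is stored as $K$ integer counts. To draw $\beta\ge K$ independent samples from it, draw $\beta$ uniform numbers, sort them, merge them with the cumulative probabilities, and restore their original order. This takes $\beta\cdot\operatorname{polylog}$ gates. Using $O(\log(nAK/\delta))$ bits for each random choice keeps the total rounding error below $\epsilon/2$.

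Steps 1 and 4 use batches at fixed levels, and their counts are computed by sorting. The $J$ products $\Lambda$ can be computed exactly with $Jn^2\cdot\operatorname{polylog}$ gates.

For step 2, use $2n$ rounds of $\beta=m+T_0/n$ trials each. Note that $\beta\ge\max\{nK,W\}$. A round does the following.

1. It reads the current level $j$. It selects $x_j$, the counts of $\hat\pi_{j-1}$, a description of $C_j$, and the prefix bits that $C_j$ reads.
2. It performs the $\beta$ trials with universal circuits.
3. It scans the trials and the list of $W$ proposals together, advancing to the next proposal after each success.
4. If all proposals have been served, it discards the unused trials and decreases $j$.

At most $n$ rounds discard any trials. So $2n$ rounds suffice whenever the proposals need at most $T_0$ trials. Each round has size $O(\beta[B\log(2B)+\operatorname{polylog}])$ and emits $W$ records. One final sort of the $2nW$ records assembles the paths. Summing these sizes proves the theorem. ∎

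## 4 Query Complexity of Eliminating State

Both terms of Theorem 3.1 are needed. The first comes from weak evidence spread over many steps. The second comes from one rare transition at an unknown time.

**Theorem 4.1** (Lower bound). *There is a constant $c_0\geq2$ such that the following holds. Let $k\ge2$, $\ell\ge1$, $n\ge c_0k$ and $0<\delta\le1/2000$. Every black-box simulator with error $\delta$ needs*

$$\Omega\!\left(AK\Big(\frac{n^2}{k^2}+\frac n\delta\Big)\right)$$

*calls. If $n\ge c_0\log_2(AK/\delta)$, this holds even with $2^{n/16}$ bits of advice. In that case there is a single sampler $C$ such that every stateless sampler with error $\delta$, built from Boolean gates and $C$-gates, has a circuit of at least this size.*

### 4.1 From Prediction to Simulation

A *kernel* $\kappa$ assigns to each prefix and state a distribution on $\mathcal X\times\mathcal S$. It generates strings in the same way as a sequential sampler.

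**Definition 4.2.** A *$(T,\epsilon)$-puzzle of length $n'$* consists of a random kernel $\kappa$, a fixed set $E\subseteq\mathcal X^{n'-1}$, and a predictor $g_\kappa$. For $X$ generated by $\kappa$, we write $E$ also for the event $X_{<n'}\in E$, and require:

1. $\Pr[E]=\epsilon$.
2. $\Pr[g_\kappa(X_{<n'})\ne X_{n'}\mid E]\le1/20$.
3. Given $E$, every algorithm that sees $X_{<n'}$ and draws $T$ samples from $\kappa$, at inputs of its choice, fails to output $X_{n'}$ with probability at least $2/5$.

**Lemma 4.3.** *Let $\epsilon>16\delta$. A $(T,\epsilon)$-puzzle of length $n$ rules out simulators with $T$ calls and error $\delta$. One of length $n-\lceil n/4\rceil$ rules them out even with $2^{n/16}$ bits of advice, provided that $2^{-n/32}+2T2^{-n/8}\le\epsilon/120$. The samplers used have $O(\log(nAK/\epsilon))$ coins per step.*

*Proof.* Let $C$ be a random table. For each prefix, state and $r$-bit coin string, the table holds an independent sample from $\kappa$.

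Each row's empirical distribution is within expected distance $\sqrt{AK/2^r}$ of the corresponding distribution of $\kappa$. Coupling step by step, we may therefore replace $X\sim C(1^n)$ by a string generated from $\kappa$ independently of the table. This costs $n\sqrt{AK/2^r}$ in total variation, which is at most $\epsilon/120$ for a suitable $r=O(\log(nAK/\epsilon))$. After the replacement, each new call returns a fresh sample from $\kappa$.

To handle advice, let $C$ first output a uniform *salt* $u$ of $\lceil n/4\rceil$ tokens. It then uses a kernel–table pair $\xi_u$, drawn independently for each salt. Let $V$ be a uniformly random set of $v=\lceil2^{n/8}\rceil$ salts containing $u$.

The algorithm $D_n$ calls a table in $V\setminus\{u\}$ with probability at most $Tv/2^{n/4}\le2T2^{-n/8}$. Abort if it does. Let $\zeta$ consist of the advice and all pairs outside $V$. For fixed $V$, independence of the pairs gives

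$$\sum_{u\in V}I(\xi_u;\zeta)\le I\big((\xi_u)_{u\in V};\zeta\big)\le2^{n/16}.$$

By Pinsker's inequality, replacing $\xi_u$ by a copy independent of $\zeta$ costs at most $2^{-n/32}$ on average. The algorithm can then generate $\zeta$ itself.

In either case, the real experiment is within $\epsilon/60$ of one covered by Definition 4.2. Let $Y$ be the output of $D_n$ on $X_{<n}$. Let $t$ be the distance between the laws of $Y$ and $X_n$, given the kernels, $C$ and $X_{<n}$. In the real experiment,

$$\mathbb E[t\mathbf 1_E]\ge\Pr[E,\,Y\ne X_n]-2\Pr[E,\,X_n\ne g_\kappa]\ge\frac{2\epsilon}5-\frac\epsilon{10}-\frac{3\epsilon}{60}=\frac\epsilon4,$$

and $\Pr[E]\le2\epsilon$. By the chain rule, Pinsker's inequality and Cauchy–Schwarz,

$$\mathbb E_C\,\mathrm{KL}(C(1^n)\|D^C(1^n))\ge2\,\mathbb E[t^2]\ge\epsilon/16>\delta.\qquad∎$$

### 4.2 Weak Evidence

**Lemma 4.4.** *If $N=n'-2\ge32(k+3)$, there is a $(T,1)$-puzzle of length $n'$ with $T=\Omega(AKN^2/k^2)$.*

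*Proof.* Put $\lambda=\sqrt{8(k+3)/N}\le1/2$, and split the alphabet into pairs. For every prefix $y$, state $s$ and pair $\{a,a'\}$, draw an independent uniform sign $\chi(ya,s)=-\chi(ya',s)$. The kernel works as follows.

1. It outputs a fixed token and chooses a uniform state $s^*$, which it keeps.
2. In each of the next $N$ steps, on prefix $y$ and state $s$, it outputs $a$ with probability $(1+\lambda\chi(ya,s))/A$.
3. Its last token encodes the first bit of $s^*$.

Let $E$ contain all prefixes. Let $\chi_{j,s}$ be the sign, for state $s$, of the observed prefix that ends at the $j$th middle token.

The middle tokens and $s^*$ are jointly uniform. Given the tokens and $s^*=s$, the signs of distinct pairs are independent. The signs $\chi_{1,s},\dots,\chi_{N,s}$ have mean $\lambda$, and those of all other pairs are uniform. Call this law $\mathbf P_s$. Let $\mathbf P_0$ be the law in which all signs are uniform.

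The predictor uses the state that maximizes $\sum_j\chi_{j,s}$. By Hoeffding's inequality with threshold $\lambda N/2$, it errs with probability at most $Ke^{-\lambda^2N/8}\le e^{-3}<1/20$.

Now fix an algorithm and the observed tokens. Let $\mu_{j,s}$ be the $\mathbf P_0$-mean of $\chi_{j,s}$ given the algorithm's transcript. The likelihood of each answer involves at most one pair, so signs of distinct pairs remain independent given the transcript. Hence the likelihood ratio of the transcript under $\mathbf P_s$ to that under $\mathbf P_0$ is $\prod_j(1+\lambda\mu_{j,s})$.

We have $\mathbb E_0\mu_{j,s}=0$, and $-\ln(1+z)\le-z+z^2$ for $|z|\le1/2$. So the KL divergence $d_s$ from the transcript law under $\mathbf P_0$ to that under $\mathbf P_s$ satisfies

$$d_s\le\lambda^2\sum_j\mathbb E_0\,\mu_{j,s}^2.$$

Under $\mathbf P_0$, each $\mu_{j,s}$ evolves as a martingale started at zero. A sample changes at most one of them. It does so only if its token lies in the same pair as the observed token, which has probability $2/A$. The update is $\mu\mapsto(\mu\pm\lambda)/(1\pm\lambda\mu)$, a change of at most $2\lambda$. Therefore

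$$\sum_{j,s}\mathbb E_0\,\mu_{j,s}^2\le\frac{8\lambda^2T}A,\qquad\frac1K\sum_sd_s\le\frac{8\lambda^4T}{AK}.$$

Take $T=AK/(400\lambda^4)$. By Pinsker's inequality, the average distance between the transcript laws is at most $1/10$. Under $\mathbf P_0$ the output is independent of $s^*$, so it is wrong with probability at least $1/2$. The true error probability is therefore at least $2/5$. ∎

### 4.3 Rare Transitions

**Lemma 4.5.** *Let $\Gamma,w\ge1$ be integers with $2\Gamma+1\le K$, $\Gamma+1\le A^w$ and $N=n'-w-1\ge1$. For $\delta\le1/2000$, there is a $(T,\epsilon)$-puzzle of length $n'$ with $\epsilon\ge25\delta$ and $T=\Omega(A\Gamma N/\delta)$.*

*Proof.* Put $\gamma=2000\delta$ and $\phi=1/(40N)$. The states are $\bot=s_0$ and the pairs $(v,b)\in[\Gamma]\times\{0,1\}$. Unused states behave like $\bot$. For each string $y$ and label $v$, draw an independent *mark* $F(y,v)$. The mark is a uniform bit with probability $\phi$, and blank otherwise.

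At each step $j\le N$, the kernel draws a uniform token $x_j$, a uniform label $v_j$, and a coin of bias $\gamma$. It outputs $x_j$. If the coin succeeds, it reads $F(x_{\le j},v_j)$, and we call the step a *hit* if this mark is not blank. A hit in state $\bot$ moves the state to $(v_j,F(x_{\le j},v_j))$. In all other cases the state is unchanged.

The next $w$ tokens encode the stored label, or $\bot$. The last token encodes the stored bit, or $0$ in state $\bot$.

Let $E$ be the event that a label is revealed. Hits at different steps are independent, so

$$25\delta=\gamma/80\ \le\ \epsilon=1-(1-\gamma\phi)^N\ \le\ N\gamma\phi.$$

Given the revealed label $v$, the predictor returns the first nonblank mark among $F(x_{\le j},v)$, $j\le N$.

Define a law $\mathbf P'$ by choosing $I\in[N]$ uniformly and conditioning on a hit at step $I$. Let $\mathcal G$ be the event that there is exactly one hit, and that the marks $F(x_{\le j},v)$ for its label $v$ are blank at all other steps $j$. Then

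$$\mathbf P'(\mathcal G)\ge1-N\gamma\phi-N\phi\ge19/20.$$

An outcome in $\mathcal G$ with original probability $p$ has $\mathbf P'$-probability $p/(N\gamma\phi)\le p/\epsilon$. So the original law conditioned on $E$ dominates $\mathbf P'$ on $\mathcal G$. The predictor is correct on $\mathcal G$, which proves condition 2.

For condition 3, run the algorithm under $\mathbf P'$ on the prefix that encodes $(x,v_I)$. On $\mathcal G$ this is the real prefix. Given this input, $I$ is uniform, $F(x_{\le I},v_I)$ is a uniform bit $b$, and all other marks have their original law.

Couple this run to a run on an unconditioned table of marks, independent of $(I,b)$. The two runs agree until a sample reads the mark at $(x_{\le I},v_I)$. Each sample reads one of the $N$ marks at $(x_{\le j},v_I)$ with probability at most $\gamma/(A\Gamma)$. Since $I$ is independent of the second run, the runs differ with probability at most $T\gamma/(A\Gamma N)$.

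Take $T=A\Gamma N/(20\gamma)$. The algorithm then misses $b$ with $\mathbf P'$-probability at least $9/20$. Restricting to $\mathcal G$ loses at most $1/20$, which leaves $2/5$. ∎

*Proof of Theorem 4.1.* Apply Lemma 4.3 to the puzzle of Lemma 4.4, and to that of Lemma 4.5 with $\Gamma=K/4$ and $w=k$. For large $c_0$, both have $N\ge n/2$. The larger of the two lower bounds is at least half their sum.

Both puzzles have $T\le AK(n^2+n/\delta)$. So the extra hypothesis of Lemma 4.3 holds when $n\ge c_0\log_2(AK/\delta)$. In the same range, $n$ oracle circuits of size at most $T$ can be described in $\operatorname{poly}(nAK/\delta)\le2^{n/16}$ bits. If such circuits existed for every $C$ in the construction, their description would serve as advice, a contradiction. ∎

### 4.4 Characterization of the Black-Box Cost

**Theorem 4.6.** *Let $n\ge3$, $k\ge2$, $\ell\ge1$ and $0<\delta\le1/2000$. Put $K_*=\min\{K,A^{n-2}\}$ and $\Phi=AK_*(n^2+n/\delta)$. Then*

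$$\Omega(\Phi/\log^2K_*)\le T^*\le O(\Phi\log^3\Phi).$$

*Proof.* If $K_*=K$, the upper bound is Theorem 3.1. Otherwise, let $D_i$ run $C$ from the start $M$ times. It outputs the next token of the first run whose prefix equals its input $x$, or a uniform token if there is no such run.

By convexity, the KL error at $x$ is at most $(1-P(x))^M\ln A$. Since $p(1-p)^M\le1/M$, the total error is at most

$$\sum_{i=1}^n\frac{A^{i-1}\ln A}{M}\le\frac{2\ell A^{n-1}}M.$$

So $O(n\ell A^{n-1}/\delta)=O(\Phi\log\Phi)$ calls suffice.

If $n\ge c_0k$, the lower bound is Theorem 4.1. Otherwise $n=O(\log K_*)$, whichever term attains the minimum defining $K_*$. Apply Lemmas 4.3 and 4.5 with $w=n-2$ and $\Gamma=\lceil K_*/4\rceil$. This gives

$$T^*=\Omega(AK_*/\delta)=\Omega(\Phi/n^2)=\Omega(\Phi/\log^2K_*).\qquad∎$$

## 5 Separating General from Insertional Samplers over Bits

A *stateless insertional bit sampler* starts from the empty string. At step $j$, a randomized circuit reads the current string and inserts one bit at a position of its choice.

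**Theorem 5.1.** *Suppose one-way functions secure against polynomial-size circuits exist. Then there are distributions $Y_n$ on $\{0,1\}^n$, sampled exactly by polynomial-size circuits, such that every polynomial-size stateless insertional bit sampler $C$ satisfies $\mathrm{TV}(Y_n,C(1^n))\to1$.*

We take a pseudorandom distribution supported on a deletion code. The code forces the last few insertions to be nearly deterministic, and this can be detected efficiently.

*Proof.* By [HILL99], there is a pseudorandom generator $G:\{0,1\}^{\lfloor n/4\rfloor}\to\{0,1\}^n$ secure against polynomial-size circuits. Let $\pi$ be a uniformly random invertible affine map of $\mathbb F_{2^n}$. It sends any two distinct strings to a uniform pair of distinct strings.

A given string shares a subsequence of length $n-\lfloor\sqrt n\rfloor$ with at most $(2n^2)^{\sqrt n}$ strings of length $n$. For large $n$,

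$$2^{n/2}(2n^2)^{\sqrt n}/(2^n-1)<1.$$

By a union bound, we can fix $\pi$ so that no two distinct strings in the range of $\pi\circ G$ share such a subsequence. Let $Y_n$ be the output of $\pi\circ G$ on a uniform seed. This distribution is still pseudorandom.

Fix $C$ and a constant $d$, and put $\vartheta=2^{-d/2}$. For $y\in\{0,1\}^n$, define

$$\varphi(y)=\max_{w\in\{0,1\}^{n-d}}\Pr[\text{the last $d$ steps of $C$ turn $w$ into $y$}].$$

Since $\sum_y\varphi(y)\le2^{n-d}$, a uniform $y$ has $\varphi(y)>\vartheta/3$ with probability at most $3\vartheta$.

Only subsequences of $y$ matter in the maximum, and there are at most $n^d$ of them. So a polynomial-size randomized circuit can estimate $\varphi(y)$ to within less than $\vartheta/3$, with failure probability $o(1)$. Comparing this estimate with $2\vartheta/3$ and using pseudorandomness gives

$$\Pr[\varphi(Y_n)>\vartheta]\le3\vartheta+o(1).$$

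Let $S=\{y\in\operatorname{supp}(Y_n):\varphi(y)\le\vartheta\}$, and let $w^*$ be the sampler's string after $n-d$ steps. For large $n$, the string $w^*$ is a subsequence of at most one element of $S$. Therefore

$$\Pr[C(1^n)\in S]\le\sum_{y\in S}\varphi(y)\Pr[w^*\text{ is a subsequence of }y]\le\vartheta.$$

Thus $\mathrm{TV}(Y_n,C(1^n))\ge1-4\cdot2^{-d/2}-o(1)$ for every constant $d$. ∎
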